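\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\bU}{\mathbf U}
\newcommand{\bd}{\mathbf d}
\newcommand{\be}{\mathbf e}
\newcommand{\bp}{\mathbf p}
\newcommand{\bt}{\mathbf t}
\newcommand{\bj}{\mathbf j}
\newcommand{\ud}{\underline{\mathbf d}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cz}{\mathcal Z}
\newcommand{\cc}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fb}{\mathfrak b}
\newcommand{\lr}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\IC}{IC}
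\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\udim}{\mathbf{dim}}

\begin{document}
\title{On monomial bases of quantum affine algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To an acyclic orientation of any Dynkin diagram of finite or affine type we attach a quotient of the free monoid on its vertices. Every set of representatives gives a monomial basis for the positive part of the quantized enveloping algebra, and this basis is integral if and only if all the representatives are distinguished. The same words give bases for the irreducible integrable lowest weight modules. The monoid ring is the composition algebra at $q=0$.
\end{abstract}
\maketitle

\section{Introduction}

Let $\mathfrak g$ be a Kac--Moody algebra of finite or affine type, twisted types included, with simple roots indexed by $I=\{1,\dots,n\}$. Write $\bU^+$ for the positive part of its quantized enveloping algebra over $\Q(v)$, and $U^+$ for Lusztig's form over $\cz=\Z[v,v^{-1}]$, with canonical basis $\{\fb_\lambda\}_{\lambda\in\Lambda}$. Let $\Omega$ be the free monoid on $I$. A word $w=i_1^{e_1}\cdots i_s^{e_s}$ with $i_r\ne i_{r+1}$ gives the monomial $\fm^{(w)}=E_{i_1}^{(e_1)}\cdots E_{i_s}^{(e_s)}$. An acyclic orientation of the Dynkin diagram determines a quiver. We call $w$ \emph{distinguished} if, among the representations having a filtration of type $w$, a general one has only finitely many. We prove the following.

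\begin{thm}\label{main}
Each acyclic orientation determines a monoid structure on $\Lambda$ and a surjective homomorphism $\wp:\Omega\to\Lambda$, every fibre of which contains a distinguished word. Choose $w_\lambda\in\wp^{-1}(\lambda)$ arbitrarily for each $\lambda\in\Lambda$.
\begin{enumerate}
\item The monomials $\fm^{(w_\lambda)}$ form a basis of $\bU^+$.
\item They form a $\cz$-basis of $U^+$ if and only if every $w_\lambda$ is distinguished.
\item Let $\xi$ be a lowest weight vector of an irreducible integrable lowest weight module $V$. The vectors $\fm^{(w_\lambda)}\xi$ with $\fb_\lambda\xi\ne0$ form a basis of $V$. They form a $\cz$-basis of $U^+\xi$ if and only if these $w_\lambda$ are distinguished.
\item The monoid ring $\Z\Lambda$ is the composition algebra at $q=0$, that is, the ring $\cc/v^{-1}\cc$ of \S2.
\end{enumerate}
\end{thm}

For simply-laced finite type, $\wp$ is Reineke's generic extension map \cite{Re1}. In that case (1) and the ``if'' part of (2) are the main theorem of Deng and Du \cite{DD1}. See \cite[Ch.~11]{DDPW} for the other finite types and \cite{DD2} for the cyclic orientation of affine $\mathfrak{sl}_n$. For general affine types, particular monomial bases are constructed in \cite{LXZ,Li,XXZ,XX,SZ}.

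One monomial basis already yields a partition of $\Omega$ satisfying (1): order the basis and sort the words by their leading terms. The substance of Theorem \ref{main} is that the partition is compatible with concatenation, as in \cite{DD1}. Generic extensions alone do not achieve this for tame quivers. They lead to the composition monoid of \cite{Re2}, which is too small, by results of Hubery \cite{H} and Wolf \cite{W}. We record in addition how monodromy permutes the connected components of the variety of filtrations of a general module. This datum turns out to be a partition. We have not been able to settle the corresponding question for arbitrary indefinite types; see Remark \ref{wild}.

The proof rests on the representation theory of tame quivers, recalled in \S2, and on Lusztig's perverse sheaves, which are used in \S3 to find the leading term of a monomial. The monoid is constructed in \S4 by a straightening argument modelled on those for the composition monoid in \cite{Re2,W}. Distinguished words are produced in \S5, and Theorem \ref{main} is proved in \S6. The last section treats Kronecker quivers.

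Throughout, varieties and modules are over $\C$, modules are finite dimensional, and $t=v^{-1}$. A module $M$ is \emph{rigid} if $\Ext^1(M,M)=0$; its orbit is then open and dense.

\section{Quivers with automorphisms and composition algebras}

Let $Q$ be a connected acyclic quiver of Dynkin or extended Dynkin type, with an automorphism $\sigma$. Let $I$ be the set of $\sigma$-orbits of vertices, numbered so that every arrow goes from a smaller to a larger orbit. Let $\alpha_i$ be the characteristic function of the orbit $i$. The Euler form satisfies
$$\lr{\udim M,\udim N}=\dim\Hom(M,N)-\dim\Ext^1(M,N),$$
and $i\cdot j=\lr{\alpha_i,\alpha_j}+\lr{\alpha_j,\alpha_i}$ is a Cartan datum. Every $\mathfrak g$ of finite or affine type arises in this way \cite[14.1.5--6]{L3}, and an acyclic orientation of its diagram lifts to $Q$. A \emph{weight} is a $\sigma$-invariant dimension vector.

The following facts can be found in \cite{DR,CB,R80}. An indecomposable module is preprojective, regular or preinjective; in the Dynkin case we count all of them as preprojective. The regular modules form an exact abelian subcategory, which is a sum of tubes with no homomorphisms or extensions between them. Its indecomposables $S[l]$ are uniserial, with factors $S,\tau S,\dots,\tau^{l-1}S$ from the top. Finitely many tubes are \emph{exceptional} and the others are \emph{homogeneous}. The simple objects of the homogeneous tubes have dimension vector $\delta$ and are parametrized by a curve. If $\bd$ is the dimension vector of a regular module, then a general module of dimension vector $\bd$ has the form
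\begin{equation}\label{genreg}
T\oplus H_1\oplus\dots\oplus H_m,
\end{equation}
where $T$ is rigid regular and the $H_k$ are pairwise non-isomorphic homogeneous simple objects. If $\bd=m\delta$, then $T=0$.

Call a module \emph{discrete} if it has no summand in a homogeneous tube. There are finitely many of these for each dimension vector. A discrete module is \emph{aperiodic} if, for each exceptional tube and each $l$, some $S[l]$ in that tube is not a summand of it. Put
$$\Lambda=\{(M,\mu)\mid M\text{ aperiodic},\ \sigma^*M\cong M,\ \mu\text{ a partition}\},$$
with $M$ taken up to isomorphism, and with $\mu$ empty in the Dynkin case.

The \emph{level} $\ell(X)$ of an indecomposable $X$ is its $\sigma$-orbit if $X$ is not regular. All regular indecomposables are given one common level. Order the levels of the preprojectives $\tau^{-k}P_j$ by increasing $k$ and then by decreasing orbit of $j$. Put the regular level next, and then the preinjective levels in the dual order. Then
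\begin{equation}\label{order}
\ell(X)<\ell(Y)\ \Longrightarrow\ \Hom(Y,X)=0=\Ext^1(X,Y).
\end{equation}
A module is \emph{pure} if all its indecomposable summands have the same level. The pure modules of a given level are closed under kernels, and they are rigid unless the level is the regular one.

Let $R(\bd)$ be the space of representations with dimension vector $\bd$, with its base change group $G(\bd)$. For a sequence $\ud=(\bd_1,\dots,\bd_s)$ with sum $\bd$, let $Z(\ud)$ be the variety of points $x\in R(\bd)$ together with a filtration by submodules whose factors, from the top, have dimension vectors $\bd_1,\dots,\bd_s$. It is a vector bundle over a product of flag varieties, the projection $\pi:Z(\ud)\to R(\bd)$ is proper, and
\begin{equation}\label{a}
\dim G(\bd)-\dim Z(\ud)=a(\ud):=\sum_{r\le r'}\lr{\bd_r,\bd_{r'}}.
\end{equation}
For a word $w=i_1^{e_1}\cdots i_s^{e_s}$ with $i_r\neq i_{r+1}$, let $Z_w$ and $a(w)$ be those of the sequence $(e_1\alpha_{i_1},\dots,e_s\alpha_{i_s})$, and put $X_w=\pi(Z_w)$. Thus $w$ is distinguished when $\dim Z_w=\dim X_w$. For a weight $\bd=\sum d_i\alpha_i$ put $w(\bd)=1^{d_1}\cdots n^{d_n}$. Then $Z_{w(\bd)}\cong R(\bd)$.

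Finally, for $w\in\Omega$ and for $y,y'\in U^+$ of weights $\bd,\be$, put
$$u_w=v^{a(w)}\fm^{(w)},\qquad y\diamond y'=v^{\lr{\bd,\be}}yy'.$$
Then $u_w\diamond u_{w'}=u_{ww'}$, unless $w$ ends and $w'$ begins with the same letter. In that case a Gaussian binomial coefficient lying in $1+t\Z[t]$ appears as a factor. Hence the $\Z[t]$-span $\cc$ of the $u_w$ is a ring under $\diamond$, and $w\mapsto u_w$ induces a monoid homomorphism $\Omega\to\cc/t\cc$. Up to rescaling the weight spaces, $\cc$ is the untwisted composition algebra with divided powers, at $q=t^2$ (cf.\ \cite[\S6]{DD1}).

\section{Leading terms of monomials}

We normalize an intersection complex $\IC(Y,\mathcal E)$ so that it equals $\mathcal E$ in degree $0$ on a dense open subset of $Y$. It has no cohomology sheaves in negative degrees.

For $M$ discrete and $m\ge0$, let $X(M,m)$ be the closure of the set of modules $M\oplus H$, where $H=H_1\oplus\dots\oplus H_m$ is as in \eqref{genreg}. This variety is irreducible and determines $M$ and $m$. Over a dense open subset, the orderings of the $H_k$ form a connected Galois covering with group $\mathfrak S_m$. The Specht module and the Young permutation module of a partition $\mu$ of $m$ therefore define local systems $\mathcal S^\mu$ and $\mathcal Y^\mu$. By Young's rule,
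\begin{equation}\label{young}
\mathcal Y^\mu\cong\bigoplus_{\nu\trianglerighteq\mu}(\mathcal S^\nu)^{\oplus K_{\nu\mu}},\qquad K_{\mu\mu}=1.
\end{equation}
If $\sigma^*M\cong M$, then $\sigma$ acts on the covering by twisting each $H_k$. This action commutes with $\mathfrak S_m$, so the local systems and \eqref{young} are $\sigma$-equivariant. For $\lambda=(M,\mu)\in\Lambda$ with $m=|\mu|$, put $X_\lambda=X(M,m)$, $\IC_\lambda=\IC(X_\lambda,\mathcal S^\mu)$ and
\begin{equation}\label{alambda}
a(\lambda):=\dim G(\bd)-\dim X_\lambda=\dim\End(M\oplus H)-m,
\end{equation}
where $\bd=\udim M+m\delta$ is the weight of $\lambda$.

We quote two results. The second is proved in \cite{L3} over $\overline{\mathbb F}_p$, and passes to $\C$ by the comparison principle of \cite[\S6.1]{BBD}.

\begin{thm}[{\cite{L1}, \cite[\S6]{L2}, \cite{LL}}]\label{class}
For any sequence of dimension vectors, $\pi_*\C$ is a direct sum of shifts of simple complexes. The simple complexes that occur are exactly the $\IC(X(M,m),\mathcal S^\mu)$ with $M$ aperiodic and $|\mu|=m$.
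\end{thm}

Those among them that are stable under $\sigma$ are thus the $\IC_\lambda$, $\lambda\in\Lambda$. Let $A$ be a finite direct sum of shifts of the complexes in Theorem \ref{class}, equipped with an isomorphism $\sigma^*A\cong A$ of finite order. Let $\operatorname{tr}_{\lambda,k}(A)$ be its trace on the multiplicity space of $\IC_\lambda[-k]$ in the perverse cohomology of $A$.

Write $A*A'$ for Lusztig's induction without the shift \cite[9.2]{L3}. It consists of a smooth pull-back, descent along a principal bundle, and a proper push-forward. The product of the constant sheaves on $R(\bd_1),\dots,R(\bd_s)$ is $\pi_*\C_{Z(\ud)}$.

\begin{thm}[{\cite[12.6, 13.2.11, 14.4]{L3}}]\label{lus}
The canonical basis is indexed by $\Lambda$. There are roots of unity $\zeta_\lambda$ such that, with
$$\beta_\lambda=\zeta_\lambda v^{a(\lambda)}\fb_\lambda,\qquad
\cl(A)=\sum_{\lambda,k}\operatorname{tr}_{\lambda,k}(A)\,t^k\beta_\lambda\ \in\ \C\otimes_\Z U^+,$$
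one has $\cl(\pi_*\C_{Z_w})=u_w$ and $\cl(A*A')=\cl(A)\diamond\cl(A')$.
\end{thm}

Here $\cl(A)$ is Lusztig's class of $A$ multiplied by $v^{\dim G(\bd)}$. Put $\cL=\bigoplus_\lambda\C[t]\beta_\lambda$. For a sequence $\ud$ of weights, let $X(\ud)=\pi(Z(\ud))$. Let $\cP(\ud)$ be the local system $R^0\pi_*\C$ on a small dense open subset of $X(\ud)$. Its stalks are the functions on the sets of connected components of the fibres of $\pi$. We write $\cP_w$ in the case of a word.

\begin{lem}\label{lead}
The lattice $\cL$ is a ring under $\diamond$ and contains $\cc$. For every sequence $\ud$ of weights,
$$\cl(\pi_*\C_{Z(\ud)})\equiv\cl\bigl(\IC(X(\ud),\cP(\ud))\bigr)\pmod{t\cL}.$$
\end{lem}

\begin{proof}
If $A$ has no cohomology sheaves in negative degrees, its summands are $\IC(Y,\mathcal E)[-k]$ with $k\ge0$, and so $\cl(A)\in\cL$. This property holds for the $\IC_\lambda$ and for $\pi_*\C$, and it is preserved by $*$. The first assertion follows.

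Let $\IC(Y,\mathcal E)$ be a summand of $\pi_*\C$ with $k=0$. Its cohomology sheaf in degree $0$ is a non-zero subsheaf of $R^0\pi_*\C$ supported on $Y$. A section of $R^0\pi_*\C$ over an open set $O$ is a locally constant function on $\pi^{-1}(O)$. If $Y\ne X(\ud)$, then $\pi^{-1}(Y)$ is nowhere dense in the irreducible variety $Z(\ud)$, so a section supported on $Y$ vanishes. Hence $Y=X(\ud)$. Restricting to a dense open subset shows that the summands with $k=0$ add up to $\IC(X(\ud),\cP(\ud))$, with its natural action of $\sigma$.
\end{proof}

\section{Generic extensions and the monoid $\Lambda$}

For a weight $\bd$, let $[\bd]$ be the image of $u_{w(\bd)}$ in $\cL/t\cL$. The product $[\bd_1]\cdots[\bd_s]$ is the element computed in Lemma \ref{lead}. We shall use the following standard fact. If $Z\to X$ is a dominant morphism of irreducible varieties and $Z^\circ\subset Z$ contains a dense open subset, then $Z^\circ$ meets a general fibre in a dense subset.

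Call a pair of weights $(\bd,\be)$ \emph{reducible} if
\begin{enumerate}
\item[(a)] a general module of dimension vector $\bd+\be$ has a submodule of dimension vector $\be$, and
\item[(b)] $\bd$ or $\be$ is the dimension vector of a rigid module.
\end{enumerate}
By \cite[Thm 3.3]{Sc}, (a) holds if $\Ext^1(N,M)=0$ for some $M$ and $N$ of dimension vectors $\bd$ and $\be$ respectively.

\begin{lem}\label{merge}
If $(\bd,\be)$ is reducible, then $[\bd][\be]=[\bd+\be]$.
\end{lem}

\begin{proof}
By (a), $Z(\bd,\be)\to R(\bd+\be)$ is surjective. Suppose that $N$ is rigid with $\udim N=\be$. The submodule is isomorphic to $N$ on a dense open subset $Z^\circ$ of $Z(\bd,\be)$. The fibre of $Z^\circ$ over $x$ is the image of the set of injective maps in $\Hom(N,x)$, so it is irreducible or empty. Hence the general fibre of $Z(\bd,\be)$ is irreducible, and Lemma \ref{lead} applies with $\cP(\bd,\be)=\C$. If $\bd$ is the rigid one, use surjections instead.
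\end{proof}

Two sequences of weights are \emph{equivalent} if they are linked by steps that replace a reducible pair of consecutive terms by its sum, or conversely. Zero terms are omitted. A sequence of weights is \emph{normal} if it has the form
$$(\underline\bp,\ \underline\bt,\ \mu_1\delta,\dots,\mu_r\delta,\ \underline\bj),$$
where the terms of $\underline\bp$, $\underline\bt$ and $\underline\bj$ are dimension vectors of rigid preprojective, rigid regular and rigid preinjective modules respectively. Any of the four parts may be empty.

\begin{lem}\label{straight}
Every sequence of weights is equivalent to a normal one.
\end{lem}

\begin{proof}
Call a non-zero weight \emph{pure} if it is the dimension vector of a pure module. A general module of that dimension vector is then pure of the same level, because rigidity and regularity are open conditions.

\emph{Step 1.} Write a general module of weight $\bd$ as $X_1\oplus\dots\oplus X_s$, with the $X_r$ pure of strictly increasing levels. The levels and the vectors $\bd_r=\udim X_r$ are constant on a dense open subset of $R(\bd)$. Since $\sigma$ preserves levels, the $\bd_r$ are weights. The direct sum map $G(\bd)\times\prod_r R(\bd_r)\to R(\bd)$ is dominant, and so is the one obtained by grouping summands. It follows from the Krull--Schmidt theorem that the general modules of weights $\bd-\bd_1$ and $\bd-\bd_s$ decompose in the corresponding way. If $s>1$, then $X_1$ or $X_s$ is rigid, so $(\bd_1,\bd-\bd_1)$ or $(\bd-\bd_s,\bd_s)$ is reducible. By induction on $s$, the sequence $(\bd)$ is equivalent to $(\bd_1,\dots,\bd_s)$.

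\emph{Step 2.} We show, by induction on the total dimension, that any sequence is equivalent to a sequence of pure weights of weakly increasing levels. By Step 1 it is equivalent to some sequence of pure weights. Choose one whose first term $\bd$ has the lowest possible level $\ell$. By induction we may assume that the remaining terms have weakly increasing levels.

Suppose that the second term $\be$ has level less than $\ell$. The levels differ, so one of $\bd,\be$ satisfies (b), and $(\bd,\be)$ is reducible by \eqref{order}. A general module $E$ of weight $\bd+\be$ fits into an exact sequence
$$0\to N\to E\to M\to0$$
with $M$ and $N$ pure of weights $\bd$ and $\be$. By Step 1 and the choice of $\ell$, no summand of $E$ has level less than $\ell$. By \eqref{order}, a summand of level greater than $\ell$ maps to zero in $M$ and admits no non-zero map to $N$, so there is none. Thus $E$ is pure of level $\ell$, and so is the kernel $N$. This is a contradiction.

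\emph{Step 3.} By \eqref{genreg}, each regular term is $\bt+m\delta$, where $\bt$ is the dimension vector of a rigid regular module. Such a module lies in the exceptional tubes. Hence the pairs $(\bt,m'\delta)$ and $(m'\delta,\bt)$ are reducible for all $m'$. We may therefore split each regular term and move the multiples of $\delta$ to the right of the terms $\bt$. The result is normal.
\end{proof}

\begin{lem}\label{normal}
Let $\ud=(\underline\bp,\underline\bt,\mu_1\delta,\dots,\mu_r\delta,\underline\bj)$ be normal, and let $\mu$ be the partition with parts $\mu_1,\dots,\mu_r$. There is an aperiodic module $M$ with $\sigma^*M\cong M$ such that $X(\ud)=X(M,|\mu|)$ and $\cP(\ud)\cong\mathcal Y^\mu$, compatibly with $\sigma$.
\end{lem}

\begin{proof}
On a dense open subset of $Z(\underline\bp)$ all factors are rigid and preprojective, so the whole module is preprojective. There are finitely many such modules of a given dimension vector. Hence $X(\underline\bp)$ has a dense orbit, that of a preprojective module $P$, and $\sigma^*P\cong P$. Let $F_P$ be the fibre of $Z(\underline\bp)$ over $P$. The preimage of the orbit is $G\times^{\Aut P}F_P$, where $G=G(\udim P)$. This preimage is irreducible and $\Aut P$ is connected, so the projective variety $F_P$ is irreducible. In the same way, $\underline\bt$ gives a module $T$ in the exceptional tubes and $\underline\bj$ gives a preinjective module $J$, with irreducible fibres $F_T$ and $F_J$. Put $M=P\oplus T\oplus J$ and $m=|\mu|$.

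Let $Z^\circ\subset Z(\ud)$ be the subset on which the subquotients corresponding to $\underline\bp$, $\underline\bt$, $\underline\bj$ are $P$, $T$, $J$, and the other factors $H^{(1)},\dots,H^{(r)}$ are direct sums of homogeneous simple objects, all $m$ of these being pairwise non-isomorphic. By \eqref{genreg}, $Z^\circ$ contains a dense open subset. In the list
$$P,\ T,\ H^{(1)},\dots,H^{(r)},\ J,$$
$\Ext^1$ vanishes from each term to the later ones, and $\Hom$ vanishes from each term to the earlier ones. The first property shows that every module underlying a point of $Z^\circ$ is $M\oplus H_1\oplus\dots\oplus H_m$. So $X(\ud)=X(M,m)$.

The second property shows that such a module has exactly one filtration with factors as in the list for each division of $\{H_1,\dots,H_m\}$ into an ordered family of blocks of sizes $\mu_1,\dots,\mu_r$. The corresponding fibre of $Z^\circ$ is thus a disjoint union of copies of $F_P\times F_T\times F_J$, one for each division. For a general module this union is dense in the fibre of $Z(\ud)$, and it is closed, so it is the whole fibre. Hence the connected components of the fibre correspond to the divisions.

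This correspondence is constructible, so over a dense open subset it is an isomorphism of coverings. It commutes with $\sigma$. Therefore $\cP(\ud)\cong\mathcal Y^\mu$. Finally, $\IC(X(M,m),\C)$ is a summand of $\pi_*\C$, so $M$ is aperiodic by Theorem \ref{class}.
\end{proof}

\begin{prop}\label{type}
For each $w\in\Omega$ there is a unique $\wp(w)=(M,\mu)\in\Lambda$ such that
\begin{equation}\label{kostka}
u_w\equiv\sum_{\nu\trianglerighteq\mu}K_{\nu\mu}\,\beta_{(M,\nu)}\pmod{t\cL}.
\end{equation}
Moreover, $X_w=X_{\wp(w)}$ and $\cP_w\cong\mathcal Y^\mu$. The fibres of $\wp$ are the classes of a congruence on $\Omega$.
\end{prop}

\begin{proof}
By Lemma \ref{straight}, the sequence attached to $w$ is equivalent to a normal sequence $\ud$. Lemmas \ref{merge}, \ref{lead} and \ref{normal}, together with \eqref{young}, give \eqref{kostka}. The right-hand side determines $(M,\mu)$.

The same three lemmas apply to these sequences when $\sigma$ is replaced by the identity. There the traces are multiplicities, so $\IC(X_w,\cP_w)\cong\IC(X(M,|\mu|),\mathcal Y^\mu)$. This gives the second assertion.

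By \eqref{kostka}, the fibres of $\wp$ are those of the monoid homomorphism $\Omega\to\cL/t\cL$, $w\mapsto u_w$. This gives the last assertion.
\end{proof}

\section{Distinguished words}

By \eqref{a}, \eqref{alambda} and Proposition \ref{type},
\begin{equation}\label{f}
f(w):=a(\wp(w))-a(w)=\dim Z_w-\dim X_w\ge0,
\end{equation}
and $w$ is distinguished if and only if $f(w)=0$. To find such words we first deal with the exceptional tubes. The reduction below is a $\sigma$-invariant version of the one used for cyclic quivers in \cite{R93,DD2,DDX}.

\begin{lem}\label{tube}
Let $T$ be a regular aperiodic module with $\sigma^*T\cong T$. Then $T$ has a filtration with rigid regular factors whose dimension vectors form a sequence $\underline\bt$ of weights with $a(\underline\bt)=\dim\End T$.
\end{lem}

\begin{proof}
Lengths, tops and radicals are taken in the category of regular modules. Assume $T\ne0$. Let $p$ be the largest length of an indecomposable summand, and let $\Sigma$ be the set of tops of the summands of length $p$. Put $\Sigma'=\{S\in\Sigma\mid\tau S\notin\Sigma\}$. This set is non-empty since $T$ is aperiodic, and $\Sigma'\cap\tau\Sigma'=\emptyset$. For $S\in\Sigma'$, let $p_S<p$ be the largest length of a summand with top $\tau S$, or $0$ if there is none.

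Write $T=A\oplus B$, where $A$ collects all summands $S[l]$ with $S\in\Sigma'$ and $l>p_S$. Put $L=A/\rad A$ and $T'=\rad A\oplus B$. We have an exact sequence
$$0\to T'\to T\to L\to0,\qquad L\ne0.$$
The isomorphism classes of $L$ and $T'$ are determined by that of $T$, so they are fixed by $\sigma$. The module $L$ is rigid, because $\Hom(L,\tau L)=0$.

We check that $T'$ is aperiodic. Suppose that all the indecomposables of length $l$ in some tube are summands of $T'$. For each $S\in\Sigma'$ in that tube, $S[l]$ is then a summand of $B$, so $l\le p_S$. A summand of $\rad A$ with top $\tau S$ has length at least $p_S$. If its length is $l$, then $l=p_S$, and it is also a summand of $T$ by the definition of $p_S$. So all these indecomposables are summands of $T$, which is impossible.

No summand of $T'$ maps onto an $S[l]$ with $S\in\Sigma'$ and $l>p_S$. Hence every composite $T'\to T\to L$ vanishes, and $\Hom(T',T)=\End T'$. Likewise, no summand of $T$ maps onto $(\tau S)[l]$ with $S\in\Sigma'$ and $l>p_S$. Hence $\Hom(T,\tau T)\to\Hom(T,\tau L)$ is zero. By the Auslander--Reiten formula, $\Ext^1(L,T)\to\Ext^1(T,T)$ is zero as well. We obtain an exact sequence
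$$0\to\Hom(L,T)\to\End T\to\End T'\to\Ext^1(L,T)\to0.$$
Thus $\dim\End T=\lr{\udim L,\udim T}+\dim\End T'$. The lemma follows by induction on $\dim T$, with $L$ as the top factor.
\end{proof}

\begin{prop}\label{dist}
For each $\lambda\in\Lambda$ there is a distinguished word $w$ with $\wp(w)=\lambda$.
\end{prop}

\begin{proof}
Let $\lambda=(P\oplus T\oplus J,\mu)$, with $P$ preprojective, $T$ regular and $J$ preinjective. Decompose $P$ and $J$ into pure summands of strictly increasing levels, with sequences of dimension vectors $\underline\bp$ and $\underline\bj$. Take $\underline\bt$ from Lemma \ref{tube}. Then
$$\ud=(\bd_1,\dots,\bd_s)=(\underline\bp,\underline\bt,\mu_1\delta,\dots,\mu_r\delta,\underline\bj)$$
is normal, and $X_\lambda\subset X(\ud)$.

Let $H$ be as in \eqref{alambda}. The pure summands of $P$ and $J$ are rigid, $\dim\End H=|\mu|$, and $\lr{\delta,\delta}=\lr{\udim T,\delta}=0$. Together with \eqref{order} and Lemma \ref{tube}, this gives
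$$\dim\End(P\oplus T\oplus H\oplus J)=a(\ud)+|\mu|.$$
So $a(\ud)=a(\lambda)$, that is, $\dim Z(\ud)=\dim X_\lambda$. Therefore $X(\ud)=X_\lambda$.

Put $w=w(\bd_1)\cdots w(\bd_s)$. The image of $u_w$ in $\cL/t\cL$ is $[\bd_1]\cdots[\bd_s]$, so $\wp(w)=\lambda$ by Lemma \ref{normal}. Splitting $\bd_r$ into the blocks of $w(\bd_r)$ does not change $a$, since $\lr{\alpha_j,\alpha_i}=0$ for $j>i$. Merging adjacent blocks of the same letter increases $a$. Thus $a(w)\ge a(\lambda)$, and $f(w)=0$ by \eqref{f}.
\end{proof}

\begin{rem}
If $w$ is distinguished and $\wp(w)=(M,\mu)$, a general module in $X_w$ has exactly $|\mu|!/\prod_k\mu_k!$ filtrations of type $w$, by Proposition \ref{type}. In finite type this number is $1$, so our definition agrees with that of \cite{DD1}. For $\sigma=1$ in finite type, the criterion $f(w)=0$ reads $a(w)=\dim\End M$. This is the identity proved in \cite[\S6]{DD1} for directed distinguished words.
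\end{rem}

\section{Monomial and integral monomial bases}

By Propositions \ref{type} and \ref{dist}, $\wp$ is surjective, and $\Lambda$ has a unique monoid structure for which $\wp$ is a homomorphism. Fix words $w_\lambda\in\wp^{-1}(\lambda)$ and write
$$\fm^{(w_\lambda)}=\sum_\kappa c_{\lambda\kappa}\fb_\kappa,\qquad c_{\lambda\kappa}\in\cz.$$
Monomials and canonical basis elements are fixed by the bar involution. Hence each $c_{\lambda\kappa}$ is invariant under $v\mapsto v^{-1}$.

\begin{prop}\label{det}
Let $\Gamma\subset\Lambda$ be any set of elements of one weight, and put $f=\sum_{\lambda\in\Gamma}f(w_\lambda)$. Then $D_\Gamma=\det(c_{\lambda\kappa})_{\lambda,\kappa\in\Gamma}$ has highest term $\pm v^f$ and lowest term $\pm v^{-f}$. In particular $D_\Gamma\neq0$, and $D_\Gamma$ is a unit of $\cz$ if and only if $w_\lambda$ is distinguished for all $\lambda\in\Gamma$.
\end{prop}

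\begin{proof}
Put $c'_{\lambda\kappa}=v^{a(w_\lambda)-a(\kappa)}c_{\lambda\kappa}$, so that
$$u_{w_\lambda}=\sum_\kappa c'_{\lambda\kappa}\,v^{a(\kappa)}\fb_\kappa.$$
Since $u_{w_\lambda}\in\cL$, we have $c'_{\lambda\kappa}\in\Z[t]$. Let $\lambda=(M,\mu)$. By \eqref{kostka}, the constant term of $c'_{\lambda\kappa}$ is $\zeta_\kappa K_{\nu\mu}$ if $\kappa=(M,\nu)$ with $\nu\trianglerighteq\mu$, and is $0$ otherwise. Taking $\kappa=\lambda$ shows that the root of unity $\zeta_\lambda$ is an integer, so $\zeta_\lambda=\pm1$.

Modulo $t$, the matrix $(c'_{\lambda\kappa})_{\lambda,\kappa\in\Gamma}$ is therefore triangular with diagonal entries $\pm1$. Its determinant is $v^{-f}D_\Gamma$, so $D_\Gamma$ has highest term $\pm v^f$. The lowest term follows by bar invariance. Hence $D_\Gamma$ is a unit exactly when $f=0$, and we conclude by \eqref{f}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
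The assertions preceding (1) have been proved above. For (1) and (2), apply Proposition \ref{det} to the set of all elements of a given weight.

By \cite[14.4.11]{L3}, the non-zero vectors $\fb_\lambda\xi$ form a basis of $V$, and hence a $\cz$-basis of $U^+\xi$. So (3) follows by applying Proposition \ref{det} to the set of those $\lambda$ of a given weight with $\fb_\lambda\xi\neq0$.

For (4), choose all $w_\lambda$ distinguished. In each weight, the matrix $(c'_{\lambda\kappa})$ over $\Z[t]$ then has determinant $\pm1$. So the $u_{w_\lambda}$ form a $\Z[t]$-basis of $\cL\cap U^+=\bigoplus_\lambda\Z[t]\beta_\lambda$. This lattice contains $\cc$, and hence equals it. Thus $\cc/t\cc$ embeds in $\cL/t\cL$ and has the images of the $u_{w_\lambda}$ as a $\Z$-basis. By \eqref{kostka}, $u_w\equiv u_{w_{\wp(w)}}$ modulo $t\cc$ for every $w$. Therefore $\wp(w)\mapsto u_w$ defines a ring isomorphism $\Z\Lambda\cong\cc/t\cc$.
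\end{proof}

\begin{rem}
The theorem yields a description of the partition of $\Omega$ that uses no geometry. Two words lie in the same fibre of $\wp$ if and only if $u_w\equiv u_{w'}$ modulo $t\cc$. The distinguished words are those at which the explicit function $a$ attains its maximum on a fibre.
\end{rem}

\section{Example: Kronecker quivers}

Let $Q$ have two arrows from $1$ to $2$, and let $\sigma=1$. Then $w(m\delta)=1^m2^m$. The following five words all have $X_w=R(3\delta)$, so generic extensions do not separate them. They lie in three fibres of $\wp$.
$$\begin{array}{c|c|c|c}
w&\wp(w)&a(w)&\text{general fibre of }Z_w\\ \hline
1^32^3&(0,(3))&0&1\text{ point}\\
1^2212^2&(0,(3))&-2&\mathbb P^2\\
121^22^2&(0,(2,1))&0&3\text{ points}\\
1^22^212&(0,(2,1))&0&3\text{ points}\\
121212&(0,(1,1,1))&0&6\text{ points}
\end{array}$$
Only the second word is not distinguished. The coincidence of the third and fourth can be checked directly (cf.\ \cite{H}). The quantum Serre relations give
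$$\fm^{(121^22^2)}-\fm^{(1^22^212)}=\fm^{(21^32^2)}-\fm^{(1^22^31)}.$$
Both words on the right have $a=4$, so $u_{121^22^2}-u_{1^22^212}\in t^4\cc$.

\begin{rem}\label{wild}
The ring $\cc/t\cc$ and the congruence ``$u_w\equiv u_{w'}$ modulo $t\cc$'' are defined for every symmetrizable Kac--Moody algebra. The natural general statement is that the distinct images of the $u_w$ in $\cc/t\cc$ are always linearly independent. We can neither prove nor disprove this.

The invariants $X_w$ and $\cP_w$ used above do not suffice for it. Take three arrows from $1$ to $2$. No Serre relation has weight at most $(3,3)$, so the twenty monomials of that weight are linearly independent. Yet $1^32^3$ and $1^2212^2$ both have $X_w=R(3,3)$ and $\cP_w=\C$, their general fibres being a point and a plane cubic. A proof for wild quivers along these lines would have to take the higher cohomology of the fibres into account.
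\end{rem}

\end{document}
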